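\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\tT}{\mathcal T}
\newcommand{\tG}{\mathcal G}
\newcommand{\tTz}{\mathcal T_0}
\newcommand{\tGz}{\mathcal G_0}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\nle}{\le_\nu}
\newcommand{\nge}{\ge_\nu}
\newcommand{\nlt}{<_\nu}
\newcommand{\ngt}{>_\nu}
\newcommand{\neqv}{\cong_\nu}
\newcommand{\ldeg}{\operatorname{\underline{deg}}}

\begin{document}

\title{Supertropical Resultants in Triangular Form}
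\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Izhakian and Rowen proved that three properties of a pair of
supertropical polynomials in one indeterminate are equivalent: having
a ghost resultant, failing to be relatively prime, and having a common
tangible root. We give a short proof from the definitions. When the
corners of the two polynomials are sorted into one list, an explicit
rescaling puts the largest entries of the Sylvester matrix in a
triangle. Both the resultant and relative primeness can then be read
from the diagonal. No factorization into irreducibles, induction on
degrees, or connectedness hypothesis is needed.
\end{abstract}

\maketitle

\section{Introduction and review}

Supertropical algebra \cite{IRalg} enlarges the max-plus algebra by
ghost elements, which take over the role of zero in the definition of
a root. The main result of Izhakian and Rowen in
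\cite[Theorem~4.20]{IR} is the analog of Sylvester's criterion: the
resultant of $f$ and $g$ is ghost iff $f$ and $g$ are not relatively
prime, iff they have a common tangible root. Their proof has two
separate parts. Relative primeness is treated by following two graphs
over a connected semifield, and by a case analysis of irreducible
factors \cite[Theorem~3.14]{IR}. The resultant is computed by a
recursion on minors, combined with a decomposition of the polynomials
\cite[Theorems~4.12 and~4.19]{IR}. In this paper the whole statement
(Theorem~\ref{thm:main}) is derived from one observation: among all
products of $k$ members of a list, the least is the product of the $k$
smallest members. Apart from this we need only to divide by a linear
polynomial, which amounts to erasing a coefficient.

For max-plus polynomials, the resultant criterion is due to Odagiri
\cite{Od} and, for the tropicalized classical resultant, to Tabera
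\cite{Ta}. Odagiri's product formula was extended to idempotent
semirings in \cite{HKSS}, and layered resultants are studied in
\cite{IKR}. Several of our ingredients have precedents. Merges of two
lists index the vertices of the Newton polytope of the resultant
\cite{GKZ}, and Hong and Sendra \cite{HS}, using an exchange lemma of
Odagiri, identify them with the dominant terms of the permanent when
the roots are simple. Our rescaling is a one-variable instance of the
construction of Canny and Emiris \cite{CE} and Sturmfels \cite{St},
which Akian, B\'ereau, and Gaubert \cite{ABG} used to find tropically
nonsingular submatrices of Macaulay matrices. Lemma~\ref{lem:div} is a
supertropical variant of the factor theorem of Baker and Lorscheid
\cite{BL}; see also \cite{AL}. What we add is the explicit triangular
form in the presence of ghost coefficients, and its use to settle
relative primeness along with the resultant. None of the cited results
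is used in the proofs.

We recall the setting. A \textbf{supertropical semifield} is a
commutative semiring $F=\tT\sqcup\tG\sqcup\{\zero\}$, where the
\textbf{tangible} elements $\tT$ form a multiplicative group, the
\textbf{ghost} elements $\tG$ form a totally ordered group, and
$\tGz=\tG\cup\{\zero\}$ is an ideal. The zero element also counts as
ghost, and lies below $\tG$. The \textbf{ghost map} $a\mapsto a^\nu$ is
a semiring homomorphism $F\to\tGz$ that fixes $\tGz$ and sends $\tT$
onto $\tG$. We write $a\nle b$, $a\nlt b$, and $a\neqv b$ for the
corresponding relations between $a^\nu$ and $b^\nu$; in the last case
$a$ and $b$ are \textbf{$\nu$-matched}. Addition obeys the rules
\[
a+b=a\quad\text{if } a\ngt b,\qquad\qquad a+b=a^\nu\quad\text{if } a\neqv b .
\]
A term of a finite sum is \textbf{dominant} if its $\nu$-value is
maximal. Thus a sum with just one dominant term equals that term, and
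a sum with several is ghost.

Put $\tTz=\tT\cup\{\zero\}$. For each $a\in F$ fix $\hat a\in\tTz$ with
$\hat a\neqv a$, taking $\hat a=a$ for $a\in\tTz$. On polynomials, both
$f\mapsto\hat f$ and $\neqv$ are understood coefficientwise. As in
\cite[\S3]{IR}, we assume throughout that $F$ is
\textbf{$\mathbb N$-divisible}, i.e., that each element has a $k$-th
root for every $k\ge1$.

\section{Supertropical polynomials in one indeterminate}

A \textbf{tangible root} of $f\in F[\la]$ is an element $x\in\tT$ with
$f(x)\in\tGz$. (The root $\zero$ is discussed in
Section~\ref{sec:general}.)

\begin{definition}
Let $f=\sum_{i=0}^m\al_i\la^i$, with all $\al_i\ne\zero$, and put
$a_i=\hat\al_{i-1}/\hat\al_i$ for $1\le i\le m$. We say that $f$ is
\textbf{full} if $a_1\nle\dots\nle a_m$, and then call the $a_i$ its
\textbf{corners}.
\end{definition}

This is the hypothesis under which the resultant is studied in
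\cite[\S4 and Theorem~4.19]{IR}. Other polynomials are treated in
Section~\ref{sec:general}.

\begin{remark}\label{rem:corners}
Let $f$ be full and $x\in\tT$. Since
$\al_ix^i\neqv(x/a_i)\,\al_{i-1}x^{i-1}$, the terms of $f(x)$ increase
in $\nu$-value while $a_i\nlt x$, stay level while $a_i\neqv x$, and
decrease afterwards. So if $x$ is $\nu$-matched with a corner, then $x$
is a root. Otherwise $f(x)=\al_ix^i$, where $i$ is the number of
corners below $x$.
\end{remark}

A polynomial is \textbf{ghost} if all its values are ghost. It is
\textbf{tangible} if it takes a tangible value on every nonempty
interval $\{x\in\tT: a\nlt x\nlt b\}$. A nonzero polynomial with
coefficients in $\tTz$ is tangible, since its monomials tie at only
finitely many $\nu$-values. Both notions concern functions, and the
next lemma relates them to coefficients.

\begin{lemma}\label{lem:top}
Assume that the group $\tG$ is nontrivial. Let
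$h=\sum\mu_l\la^l\ne\zero$ and $c\in\tT$, and let $\mu_kc^k$ be the
dominant term of $h(c)$ of highest degree. Then $h(x)=\mu_kx^k$ on a
nonempty interval of $\tT$. In particular, if $h$ is tangible, then
$h(c)=\hat h(c)$.
\end{lemma}

\begin{proof}
For $x\ngt c$, the term $\mu_kx^k$ exceeds all terms of lower degree.
It exceeds a nonzero term of degree $l>k$ as long as
$x\nlt(\hat\mu_k/\hat\mu_l)^{1/(l-k)}$, and this bound lies above $c$
by the choice of $k$. Being divisible and nontrivial, $\tG$ is densely
ordered with no largest element, which gives the interval. If $h$ is
tangible, it follows that $\mu_k\in\tT$. So $h(c)$ and $\hat h(c)$ both
equal $\mu_kc^k$ if this is the only dominant term, and both equal
$(\mu_kc^k)^\nu$ otherwise.
\end{proof}

\subsection{Relatively prime polynomials}

Let $\ldeg h$ be the least degree of a monomial of~$h$.

\begin{definition}[{\cite[Definition~3.10]{IR}}]\label{def:prime}
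Polynomials $f$ and $g$, of degrees $m$ and $n$, are
\textbf{relatively prime} unless $pf+qg$ is ghost for some nonzero
tangible polynomials $p,q$ satisfying
\[
\deg p<n,\qquad \deg q<m,\qquad \deg(pf)=\deg(qg),\qquad
\ldeg(pf)=\ldeg(qg).
\]
\end{definition}

\begin{lemma}\label{lem:div}
Let $x$ be a tangible root of a full polynomial $f$ of degree $m\ge1$.
There is a polynomial $q$ of degree $m-1$, with all $m$ coefficients in
$\tT$, such that $f=f'+f''$, where $f'\neqv(\la+x)q$ and
$f''\in\tGz[\la]$.
\end{lemma}

\begin{proof}
Substituting $x\la$ for $\la$, we may take $x=\one$. By
Remark~\ref{rem:corners}, $\al_0\nle\dots\nle\al_r\nge\dots\nge\al_m$
for some $r$. Erase $\al_r$; that is, put
\[
q=\sum_{i<r}\hat\al_i\la^i+\sum_{i>r}\hat\al_i\la^{i-1}.
\]
With $\al_{-1}=\al_{m+1}=\zero$, the coefficient of $\la^i$ in
$(\la+\one)q$ is $\hat\al_{i-1}+\hat\al_i\neqv\al_i$ for $i<r$, and
$\hat\al_i+\hat\al_{i+1}\neqv\al_i$ for $i>r$. For $i=r$ it is
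$\gamma=\hat\al_{r-1}+\hat\al_{r+1}\nle\al_r$. If $\gamma\neqv\al_r$,
take $f'=f$ and $f''=\zero$. Otherwise $\al_r=f(\one)$ is ghost; take
$f''=\al_r\la^r$, and obtain $f'$ from $f$ by changing $\al_r$ to
$\gamma$.
\end{proof}

\begin{proposition}\label{prop:root}
Nonconstant full polynomials $f,g$ with a common tangible root $x$ are
not relatively prime.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:div}, write $f=f'+f''$ and $g=g'+g''$, with
$f'\neqv(\la+x)q$ and $g'\neqv(\la+x)p$. Then
$pf'\neqv(\la+x)pq\neqv qg'$, so every coefficient of
\[
pf+qg=(pf'+qg')+pf''+qg''
\]
is ghost. Both $pf$ and $qg$ have degree $\deg f+\deg g-1$ and a
nonzero constant term.
\end{proof}

\section{The resultant of two polynomials}

In this section $f=\sum_{i=0}^m\al_i\la^i$ and
$g=\sum_{j=0}^n\bt_j\la^j$ are full, with $m,n\ge1$ and with corners
$a_1,\dots,a_m$ and $b_1,\dots,b_n$. Put $N=m+n$. Rows and columns are
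numbered from $0$ to $N-1$.

\begin{definition}
The \textbf{resultant matrix} $\Re(f,g)$ is the $N\times N$ matrix
whose rows list the coefficients of $\la^jf$ $(0\le j<n)$ and of
$\la^ig$ $(0\le i<m)$, with the coefficient of $\la^l$ in column $l$.
The \textbf{resultant} $|\Re(f,g)|$ is its permanent.
\end{definition}

A \textbf{merge} is an arrangement $c_0\nle\dots\nle c_{N-1}$ of the
$N$ labelled corners in which the $a_i$ keep their order, as do the
$b_j$. Given a merge, define
\[
h_k=\begin{cases}
\hat\bt_j\la^jf & \text{if $c_k$ is the corner $b_{j+1}$},\\
\hat\al_i\la^ig & \text{if $c_k$ is the corner $a_{i+1}$},
\end{cases}
\qquad\qquad
w_l=\frac{c_0\cdots c_{l-1}}{\hat\al_0\hat\bt_0},
\]
and let $M_{kl}$ be $w_l$ times the coefficient of $\la^l$ in $h_k$.
The matrix $M=(M_{kl})$ arises from $\Re(f,g)$ by reordering the rows,
and multiplying rows and columns by tangible elements.

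\begin{lemma}[Triangular form]\label{lem:tri}\leavevmode
\begin{enumerate}
\item $M_{kl}\nle\one$ and $M_{kk}\neqv\one$ for all $k,l$.
\item Suppose that no $a_i$ is $\nu$-matched with any $b_j$. Then
$M_{kl}\nlt\one$ for $l>k$, and $M_{kk}$ is ghost iff $c_k$ is a common
root of $f$ and $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, let $c_k$ be the corner $b_{j+1}$. The nonzero entries of
row $k$ are
\begin{equation}\label{eq:entry}
M_{k,i+j}=\al_i\hat\bt_jw_{i+j}\ \neqv\
\frac{c_0\cdots c_{i+j-1}}{a_1\cdots a_i\;b_1\cdots b_j},
\qquad 0\le i\le m.
\end{equation}

(i) The denominator is a product of $i+j$ members of the merge, and the
numerator is the product of the $i+j$ smallest, so the quotient is
$\nle\one$. The corners preceding $c_k$ are $a_1,\dots,a_{k-j}$ and
$b_1,\dots,b_j$, so the quotient is $\one$ when $i+j=k$.

(ii) If $i+j>k$, then $a_i$ comes after $b_{j+1}$, so
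$a_i\ngt b_{j+1}$. Replacing $a_i$ by $b_{j+1}$ in the denominator
strictly increases the quotient, which still is $\nle\one$. Hence
$M_{k,i+j}\nlt\one$. Finally, by Remark~\ref{rem:corners}, $c_k$ is a
root of $g$, and $f(c_k)=\al_{k-j}c_k^{k-j}$ is a tangible multiple of
$M_{kk}$.
\end{proof}

We can now prove the theorem of Izhakian and Rowen, with one more
equivalent condition.

\begin{theorem}\label{thm:main}
For nonconstant full polynomials $f,g$ over an $\mathbb N$-divisible
supertropical semifield, the following are equivalent:
\begin{enumerate}
\item $|\Re(f,g)|\in\tGz$;
\item $f$ and $g$ are not relatively prime;
\item $f$ and $g$ have a common tangible root;
\item some corner of $f$ or of $g$ is a common root of $f$ and $g$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Leftrightarrow$ (iv). The terms of the permanent $|M|$ are those
of $|\Re(f,g)|$, multiplied by a fixed tangible element. By
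Lemma~\ref{lem:tri}(i), the diagonal term is dominant. Thus every merge
yields a dominant term of $|\Re(f,g)|$, and distinct merges use
distinct permutations.

If some $a_i\neqv b_j$, this corner is a common root. Breaking all ties
in favor of $f$, or all in favor of $g$, gives two merges, so the
resultant is ghost. Then both (i) and (iv) hold. Otherwise
Lemma~\ref{lem:tri}(ii) applies. Every permutation other than the
identity uses an entry above the diagonal, so $|M|=\prod_kM_{kk}$. This
is ghost iff some $c_k$ is a common root.

(iv) $\Rightarrow$ (iii) is trivial, and (iii) $\Rightarrow$ (ii) is
Proposition~\ref{prop:root}.

(ii) $\Rightarrow$ (iv). Suppose that (iv) fails. Then no $a_i$ is
$\nu$-matched with any $b_j$, so $\tG$ is nontrivial, and the diagonal
of $M$ is tangible. Let $p,q$ be nonzero tangible polynomials with
$\deg p<n$ and $\deg q<m$. By Lemma~\ref{lem:top}, $pf+qg$ agrees on
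$\tT$ with
\[
h=\hat pf+\hat qg=\sum_rv_rh_r,
\]
where the $v_r\in\tTz$ are not all $\zero$. The coefficients $\mu_l$ of
$h$ satisfy $\mu_lw_l=\sum_rv_rM_{rl}$. Let $k$ be the \emph{last}
index at which $v_k$ has maximal $\nu$-value. Each $v_rM_{rl}$ is
$\nle v_k$, strictly so if $r>k$ or $r<l$. Therefore
\begin{equation}\label{eq:mu}
\mu_kw_k=v_kM_{kk}\in\tT,\qquad
\mu_lw_l\nle\mu_kw_k\ \ (l<k),\qquad
\mu_lw_l\nlt\mu_kw_k\ \ (l>k).
\end{equation}
The sequence $c_k^{\,l}/w_l$ has successive quotients $c_k/c_l$, so its
$\nu$-value is maximal at $l=k$. Multiplying \eqref{eq:mu} by this
sequence shows that $\mu_kc_k^{\,k}$ is the dominant term of $h(c_k)$
of highest degree. Since $\mu_k\in\tT$, Lemma~\ref{lem:top} gives
$x\in\tT$ with $h(x)\in\tT$. Hence $pf+qg$ is not ghost.
\end{proof}

\begin{remark}
Conditions (i), (iii), and (iv) are equivalent even without
divisibility. Indeed, the proof of (i) $\Leftrightarrow$ (iv) does not
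use it. Under (iii), the proof of Proposition~\ref{prop:root} gives
$p,q$ with tangible coefficients and $pf+qg\in\tGz[\la]$, which
\eqref{eq:mu} rules out when (iv) fails.
\end{remark}

\begin{example}
In logarithmic notation, let $f=\la^2+3^\nu\la+4$ and
$g=\la^2+5\la+5$. The merge is $(b_1,a_1,a_2,b_2)=(0,1,3,5)$. The $h_k$
are $5f$, $4g$, $3\la g$, $5\la f$, the $w_l$ are $-9,-9,-8,-5$, and
\[
M=\begin{pmatrix}
0&(-1)^\nu&-3&-\infty\\
0&0&-4&-\infty\\
-\infty&-1&0&-2\\
-\infty&0&0^\nu&0
\end{pmatrix}.
\]
The diagonal is tangible, and $|\Re(f,g)|=\al_0\bt_1^2\al_2=14$.
Accordingly, the tangible root sets $[1,3]$ and $\{0,5\}$ are disjoint.

For $g=\la^2+5\la+7$, the merge is $(a_1,b_1,a_2,b_2)=(1,2,3,5)$. Now
the ghost coefficient of $f$ lies on the diagonal, the resultant is
$15^\nu$, and $2$ is a common root. Proposition~\ref{prop:root} gives
\[
(\la+5)f+(\la+2)g=0^\nu\la^3+5^\nu\la^2+8^\nu\la+9^\nu .
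\]
\end{example}

The product formula of \cite{Od} and \cite[Theorem~4.12(ii)]{IR} can
also be read from the diagonal.

\begin{corollary}
$|\Re(f,g)|\neqv\al_m^n\bt_n^m\prod_{i,j}(a_i+b_j)$.
\end{corollary}

\begin{proof}
The dominant term given by a merge takes from the row $\la^jf$ the
entry $\al_i\neqv\al_ma_{i+1}\cdots a_m$, where $a_{i+1},\dots,a_m$ are
the corners of $f$ that follow $b_{j+1}$. The rows $\la^ig$ are
symmetric. So each pair consisting of a corner of $f$ and a corner of
$g$ contributes its later member exactly once.
\end{proof}

\section{Polynomials that are not full}\label{sec:general}

This section is not needed for Theorem~\ref{thm:main}. It extends that
theorem to arbitrary nonconstant $f=\sum_{i=0}^m\al_i\la^i$ and
$g=\sum_{j=0}^n\bt_j\la^j$, with the resultant formed from the given
coefficients. The labels (i)--(iii) refer to its conditions.

\begin{proposition}\label{prop:general}
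If $\al_0,\bt_0\ne\zero$, then {\rm(i)}, {\rm(ii)}, and {\rm(iii)} are
equivalent.
\end{proposition}

\begin{proof}
Consider the upper convex hull of the points $(i,\al_i^\nu)$ with
$\al_i\ne\zero$. Form $\tilde f$ by keeping the coefficients at its
vertices, and replacing every other coefficient by the ghost element
lying on the hull. Then $\tilde f$ is full, and its corners satisfy
$a_i\nlt a_{i+1}$ exactly when $i$ is an interior vertex. A non-vertex
monomial of $f$ or $\tilde f$ is dominant only at points where both
adjacent vertex monomials are. Hence $f$ and $\tilde f$ define the same
function. Define $\tilde g$ likewise. Passing to $\tilde f,\tilde g$
does not affect (ii) or (iii), so it suffices to show that
$|\Re(f,g)|=|\Re(\tilde f,\tilde g)|$.

Take the merge for $\tilde f,\tilde g$ in which the corners of
$\tilde f$ come first in every tie. Its term takes the $i$-th
coefficient from the row $\la^j\tilde f$ when
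$a_i\nle b_{j+1}\nlt a_{i+1}$, and the $j$-th coefficient from the row
$\la^i\tilde g$ when $b_j\nlt a_{i+1}\nle b_{j+1}$ (omitting undefined
corners). So it uses only vertex coefficients, and the same holds for
the opposite rule on ties. The proof of Theorem~\ref{thm:main} shows
that these merges give either the unique dominant term of
$|\Re(\tilde f,\tilde g)|$, or two of its dominant terms. Returning to
$f,g$ leaves these terms unchanged and increases no other.
\end{proof}

From now on we also admit $\zero$ as a tangible root, as in
\cite[\S2]{IR}. This changes nothing above: if $\al_0$ and $\bt_0$ both
lie in $\tG$, then the smallest corner $c_0$ is already a common root,
by Remark~\ref{rem:corners}.

\begin{proposition}\label{prop:zero}
Suppose that $\al_0=\zero$. Then {\rm(i)} and {\rm(iii)} are
equivalent. They are also equivalent to {\rm(ii)} if $\bt_0=\zero$, or
if $\bt_0\in\tT$ and $f$ is not a ghost monomial.
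\end{proposition}

\begin{proof}
If $\bt_0=\zero$, all three conditions hold: column $0$ of $\Re(f,g)$
vanishes, $\zero$ is a common root, and $p=\hat g/\la$ and
$q=\hat f/\la$ satisfy $pf\neqv qg$.

Let $\bt_0\ne\zero$, and write $f=\la^sf_1$ with $f_1(\zero)\ne\zero$.
Expanding $s$ times along the leftmost column gives
$|\Re(f,g)|=\bt_0^s\,|\Re(f_1,g)|$, where the last factor is $f_1^n$ if
$f_1$ is constant. The polynomials $f$ and $f_1$ have the same roots in
$\tT$, and $\zero$ is a common root of $f$ and $g$ iff $\bt_0$ is
ghost. So (i) $\Leftrightarrow$ (iii), by
Proposition~\ref{prop:general} if $f_1$ is nonconstant, and directly
otherwise.

Now let $\bt_0\in\tT$. The condition on lower degrees in
Definition~\ref{def:prime} forces $q=\la^sq_1$ with
$\deg q_1<\deg f_1$. If $f_1$ is a tangible constant, then (ii) and
(iii) both fail. If $f_1$ is nonconstant, then (ii) makes $pf_1+q_1g$
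ghost on $\tT$. The proof of (ii) $\Rightarrow$ (iv), applied to
$\tilde f_1$ and $\tilde g$, uses nothing more, and so yields (iii).
Conversely, under (iii), Proposition~\ref{prop:general} supplies a pair
$p,q_1$ for $f_1,g$, and then $p,\la^sq_1$ serves for $f,g$.
\end{proof}

\begin{example}
The restrictions in Proposition~\ref{prop:zero} cannot be dropped. The
pairs $(\la,\ \la+\one^\nu)$ and $(\one^\nu\la,\ \la+\one)$ both have
resultant $\one^\nu$. Yet both are relatively prime, because nonzero
constants $p,q$ cannot satisfy $\ldeg(pf)=\ldeg(qg)$. These pairs lie
outside the hypothesis of \cite[Theorem~4.19]{IR} that all coefficients
be nonzero.
\end{example}

\end{document}
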